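\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\act}[2]{{}^{#1}\mkern-1mu #2}
\newcommand{\lift}[1]{#1^{\uparrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Brace blocks from an exchange law]
      {Brace blocks from an exchange law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof, from the definitions, of the theorem of
  Caranti and Stefanello that bilinear maps and liftings of
  endomorphisms yield a brace block.

  The proof rests on one exchange law between two operations of the
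  family. When the operations are equal the law gives associativity,
  and in general it gives the skew brace identity.

  We also recover the iterated construction, and explain the theorem
  in terms of normal subgroups of a semidirect product.
\end{abstract}

\maketitle

\section{Introduction}

Brace blocks, that is, families of group operations on a set which
pairwise form skew braces, go back to Alan Koch~\cite{Koc22}. He
obtained them by iterating his construction~\cite{Koc21} of a bi-skew
brace from an endomorphism with abelian image.

A much larger family was found by Caranti and Stefanello~\cite{CS22}.
They start from a group $(G, \cdot)$ and subgroups $K \le A \le G$,
with $K$ central in $G$ and $A/K$ abelian. To a homomorphism
$\psi \colon G/K \to A/K$, with a set-theoretic lifting
$\lift{\psi} \colon G \to A$, and to a bilinear map
$\alpha \colon G \times G \to K$ with $\alpha(K, G) = \alpha(G, K) = 1$,
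they attach the operation
\begin{equation}
  \label{eq:original}
  g \circ_{\psi, \alpha} h
  =
  g \cdot \lift{\psi}(g) \cdot h \cdot \lift{\psi}(g)^{-1}
  \cdot \alpha(g, h).
\end{equation}
Their main theorem~\cite[Theorem~3.2]{CS22} states that these
operations form a brace block. They check the group axioms first, and
then expand the skew brace identity, in which one side is a product of
three factors, the middle one being an inverse for a new operation.
Koch~\cite{Koc22b} independently treated a case without bilinear maps,
by computations of the same kind.

The simplest earlier proof we know of is due to Stefanello and
Trappeniers~\cite[Section~6]{ST23}; Bardakov, Neshchadim, and
Yadav~\cite{BNY23} have closely related results. It has three stages.
One builds an abelian subgroup of $\Aut(G)$ out of inner and central
automorphisms, and checks that each $(\psi, \alpha)$ gives an invariant
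homomorphism from $G$ to this subgroup. The theory of gamma
functions~\cite{GV17, Car20} then shows that each
$(G, \cdot, \circ_{\psi, \alpha})$ is a bi-skew brace. Finally, a
further criterion shows that any two of the new operations are
compatible; see~\cite[Theorem~6.6]{ST23}.

In this paper we replace all three stages with one computation of four
lines. For any two operations ``$\circ$'' and ``$\diamond$'' of the
form~\eqref{eq:original}, it yields the \emph{exchange law}
\begin{equation}
  \label{eq:exchange}
  g \circ k = g \diamond l
  \quad\Longrightarrow\quad
  g \circ (h \diamond k) = (g \circ h) \diamond l.
\end{equation}
Taking the two operations equal, and $l = k$, we get associativity.
Solving the hypothesis for $l$, we get the skew brace identity. The
proof needs no auxiliary group of automorphisms and no result on skew
braces, and the inverse in the skew brace identity is never expanded.

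For two operations already known to give groups, \eqref{eq:exchange}
restates the familiar identity
$g \circ (h \diamond k) = (g \circ h) \diamond \lambda_{g}(k)$, where
$\lambda$ is the lambda map of~\cite[Section~1]{GV17}. Our point is
that, written as an implication, it makes sense for arbitrary binary
operations. It can therefore be proved first, and made to do the work
of both verifications.

Section~\ref{sec:preliminaries} fixes the terminology, and
Section~\ref{sec:main} contains the whole proof of the main theorem.
The remaining two sections are complements. In
Section~\ref{sec:iterating} we recover the iterated construction
of~\cite{CS22}, and in Section~\ref{sec:normal} we look at the main
theorem through regular subgroups.

\section{Preliminaries}
\label{sec:preliminaries}

The following notions come from~\cite{GV17}, \cite{Chi19},
and~\cite{Koc22, CS22}.

\begin{definition}
  Two group operations on a set $G$ form a \emph{skew brace}
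  $(G, \diamond, \circ)$ if
  \begin{equation}
    \label{eq:brace}
    g \circ (h \diamond k)
    =
    (g \circ h) \diamond \overline{g} \diamond (g \circ k)
  \end{equation}
  for all $g, h, k \in G$, where $\overline{g}$ is the inverse of $g$
  in $(G, \diamond)$. It is a \emph{bi-skew brace} if
  $(G, \circ, \diamond)$ is a skew brace too. A family of group
  operations on $G$ is a \emph{brace block} if any two of its members
  form a bi-skew brace.
\end{definition}

A map on $G \times G$ is \emph{bilinear} if it is a group homomorphism
in each variable. Maps are written on the left of their arguments, and
left exponents denote group actions.

\section{The main theorem}
\label{sec:main}

From now on $(G, \cdot)$ is any group, and $K \le A \le G$ are subgroups
with $K \le Z(G)$ and $A/K$ abelian. Let $\mathcal{A} = \Hom(G/K, A/K)$,
and let $\mathcal{B}$ be the set of bilinear maps
$\alpha \colon G \times G \to K$ with $\alpha(K, G) = \alpha(G, K) = 1$.
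We abbreviate $\psi(gK)$ to $\psi(g)$.

As $K$ is central, $A/K$ acts on $G$ by conjugation,
$\act{xK}{h} = x \cdot h \cdot x^{-1}$, fixing $K$ pointwise. So for
$(\psi, \alpha) \in \mathcal{A} \times \mathcal{B}$, whatever the
lifting, \eqref{eq:original} reads
\begin{equation*}
  g \circ_{\psi, \alpha} h = g \cdot \act{\psi(g)}{h} \cdot \alpha(g, h).
\end{equation*}
A homomorphism $f$ from $(G, \cdot)$ to an abelian group is constant on
conjugacy classes. Hence, if $f(K) = 1$, then
\begin{equation}
  \label{eq:hom}
  f(g \circ_{\psi, \alpha} h) = f(g) f(h).
\end{equation}
This applies to every element of $\mathcal{A}$, and to every element of
$\mathcal{B}$ in either variable.

\begin{theorem}[{\cite[Theorem~3.2]{CS22}}]
  \label{thm:main}
  The operations ``$\circ_{\psi, \alpha}$'', for
  $(\psi, \alpha) \in \mathcal{A} \times \mathcal{B}$, form a brace
  block on $G$.
\end{theorem}

\begin{proof}
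  Take any two of them, $\circ = \circ_{\psi, \alpha}$ and
  $\diamond = \circ_{\phi, \beta}$. Since~\eqref{eq:hom} holds, $K$ is
  central, and $A/K$ is abelian, we have for all $g, h, k, l \in G$
  \begin{align*}
    g \circ (h \diamond k)
    &=
    g \cdot
    \act{\psi(g)}{\bigl( h \cdot \act{\phi(h)}{k} \cdot \beta(h, k) \bigr)}
    \cdot \alpha(g, h) \cdot \alpha(g, k)
    \\&=
    (g \circ h) \cdot
    \act{\phi(h)}{\bigl( \act{\psi(g)}{k} \cdot \alpha(g, k) \bigr)}
    \cdot \beta(h, k),
    \\[1ex]
    (g \circ h) \diamond l
    &=
    (g \circ h) \cdot \act{\phi(g) \phi(h)}{l}
    \cdot \beta(g, l) \cdot \beta(h, l)
    \\&=
    (g \circ h) \cdot
    \act{\phi(h)}{\bigl( \act{\phi(g)}{l} \cdot \beta(g, l) \bigr)}
    \cdot \beta(h, l).
  \end{align*}
  Suppose $g \circ k = g \diamond l$. Cancelling $g$ in $(G, \cdot)$
  gives $\act{\psi(g)}{k} \cdot \alpha(g, k) =
  \act{\phi(g)}{l} \cdot \beta(g, l)$, and applying $\beta(h, -)$ to this
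  gives $\beta(h, k) = \beta(h, l)$. So the two results agree, and the
  exchange law~\eqref{eq:exchange} holds.

  With $\diamond = \circ$ and $l = k$, the law says that ``$\circ$'' is
  associative. Plainly $1$ is an identity, and
  $\act{\psi(g)^{-1}}{(g^{-1})} \cdot \alpha(g, g)$ is a right inverse
  of $g$, as $\alpha(g, g) \cdot \alpha(g, g^{-1}) = 1$. Thus every
  operation of the family is a group operation.

  We may therefore take $l = \overline{g} \diamond (g \circ k)$
  in~\eqref{eq:exchange}, and this gives~\eqref{eq:brace}. As the two
  operations were arbitrary, the proof is complete.
\end{proof}

\section{Iterating the construction}
\label{sec:iterating}

We now apply~\eqref{eq:original} repeatedly, each time with the latest
operation in place of ``$\cdot$''. Recall that $\mathcal{A}$ is a ring
under the pointwise product, written as a sum, and composition.

\begin{theorem}[{\cite[Theorem~4.3 and Corollary~4.6]{CS22}}]
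  \label{thm:iterate}
  Let $(\psi_{n}, \alpha_{n}) \in \mathcal{A} \times \mathcal{B}$, for
  $n \ge 1$. Starting from $g \circ_{0} h = g \cdot h$, put
  \begin{equation*}
    g \circ_{n} h
    =
    g \circ_{n-1} \lift{\psi}_{n}(g) \circ_{n-1} h \circ_{n-1}
    \overline{\lift{\psi}_{n}(g)} \circ_{n-1} \alpha_{n}(g, h),
  \end{equation*}
  the inverse being taken in $(G, \circ_{n-1})$. Then
  $\circ_{n} = \circ_{q_{n}, \beta_{n}}$, where
  $\beta_{n} \in \mathcal{B}$ and
  \begin{equation*}
    q_{n}
    =
    \sum_{r = 1}^{n} \ \sum_{1 \le j_{1} < \dots < j_{r} \le n}
    \psi_{j_{1}} \cdots \psi_{j_{r}}.
  \end{equation*}
  In particular, $(\circ_{n} : n \ge 0)$ is a brace block.
\end{theorem}

Before the proof, note that $[A, A] \le K \le Z(G)$, so that the
commutator $[x, y] = x \cdot y \cdot x^{-1} \cdot y^{-1}$ induces a
bilinear map $A/K \times A/K \to K$. Also, the elements of
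$\mathcal{B}$ can be evaluated on cosets of $K$.

\begin{proof}
  For $n = 0$ take $q_{0}$ and $\beta_{0}$ trivial. Suppose that
  $\circ_{n-1}$ is $\diamond = \circ_{\phi, \beta}$, with
  $\phi = q_{n-1}$, and write $(\psi, \alpha)$ for
  $(\psi_{n}, \alpha_{n})$. Fix $g, h \in G$, and put
  $x = \lift{\psi}(g)$ and $y = x \diamond h \diamond \overline{x}$.

  By~\eqref{eq:hom}, the maps in $\mathcal{A}$ and $\mathcal{B}$ do not
  distinguish $y$ from $h$. So the equation
  $y \diamond x = x \diamond h$ reads
  \begin{equation*}
    y \cdot \act{\phi(h)}{x} \cdot \beta(h, x)
    =
    x \cdot \act{\phi(x)}{h} \cdot \beta(x, h).
  \end{equation*}
  As $\act{\phi(h)}{x} = [\psi(g), \phi(h)]^{-1} \cdot x$, we get
  $y = \act{(\psi + \phi \psi)(g)}{h} \cdot \delta(g, h)$, where
  \begin{equation*}
    \delta(g, h)
    =
    [\psi(g), \phi(h)] \cdot \beta(\psi(g), h) \cdot \beta(h, \psi(g))^{-1}.
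  \end{equation*}
  Each of these three factors, as a function of $(g, h)$, lies in
  $\mathcal{B}$. Since $u \diamond z = u \cdot z$ for $u \in G$ and
  $z \in K$, we obtain
  \begin{align*}
    g \circ_{n} h
    &=
    (g \diamond y) \cdot \alpha(g, h)
    \\&=
    g \cdot \act{(\phi + \psi + \phi \psi)(g)}{h}
    \cdot \delta(g, h) \cdot \beta(g, h) \cdot \alpha(g, h).
  \end{align*}
  Here $\phi + \psi + \phi \psi = q_{n}$, and we take for $\beta_{n}$
  the pointwise product $\delta \beta \alpha$. The last statement
  follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Brace blocks and normal subgroups}
\label{sec:normal}

Brace blocks correspond to families of regular permutation groups that
normalise each other~\cite[Section~7]{CS22}. For the present family
there is a simple reason why they do: they all come from kernels of
homomorphisms defined on a single group. This gives a second proof of
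Theorem~\ref{thm:main}. It borrows the abelian group $M$ below, in
essence, from~\cite[Section~6]{ST23}; the subgroups $N$ are of the kind
studied in~\cite{BNY22}.

Consider the abelian group $M = A/K \times \Hom(G/K, K)$. For
$m = (a, f) \in M$, the map $x \mapsto \act{m}{x} = \act{a}{x} \cdot f(x)$
is an endomorphism of $G$. As in~\eqref{eq:hom}, a homomorphism from
$G/K$ to an abelian group takes the same value on $x$ and $\act{m}{x}$.
This gives $\act{m}{(\act{n}{x})} = \act{m n}{x}$, so $M$ acts on $G$ by
automorphisms. The group $E = G \rtimes M$ then acts on the set $G$,
with $(g, m)$ sending $x$ to $g \cdot \act{m}{x}$.

A pair $(\psi, \alpha) \in \mathcal{A} \times \mathcal{B}$ gives a
homomorphism
\begin{equation*}
  \gamma \colon G \to M,
  \qquad
  g \mapsto (\psi(g), \alpha(g, -)),
\end{equation*}
with $\gamma(K) = 1$. Thus $\gamma(\act{m}{x}) = \gamma(x)$, and so
\begin{equation*}
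  E \to M,
  \qquad
  (g, m) \mapsto \gamma(g)^{-1} m,
\end{equation*}
is a homomorphism. Its kernel $N$ consists of the elements
$\nu(g) = (g, \gamma(g))$, and $\nu(g)$ acts as $h \mapsto g \circ h$,
where $\circ = \circ_{\psi, \alpha}$. The product $\nu(g) \nu(h)$ lies
in $N$ and has first coordinate $g \circ h$. Hence $(G, \circ)$ is a
group, isomorphic to $N$, and $N$ acts regularly on $G$.

Let a second pair give $N'$, $\nu'$, and ``$\diamond$''. Since $N'$ is
normal in $E$, both
\begin{equation*}
  \nu(g) \, \nu'(h) \, \nu(g)^{-1}
  \quad\text{and}\quad
  \nu'(g \circ h) \, \nu'(g)^{-1}
\end{equation*}
lie in $N'$. Both send $g$ to $g \circ h$, so they are equal by
regularity. Applying them to $g \circ k$ gives~\eqref{eq:brace}.

\end{document}
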